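\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{property}{Property}
\newtheorem{definition}{Definition}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}

\title{Representing All Strongly Stable Matchings\\ in Almost Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the strongly stable matching problem, every vertex of a bipartite graph with $n$ vertices and $m$ edges ranks its neighbours, possibly with ties. A matching is strongly stable if no edge outside it would improve one endpoint without harming the other. Ghosal, Kunysz and Paluch constructed a rotation poset representing all such matchings in $O(nm)$ time. We construct this poset, as a digraph with $O(m)$ arcs, in deterministic $m^{1+o(1)}$ time, and we allow arbitrary capacities on both sides. The same bound follows for finding all stable pairs and, for polynomially bounded weights, a strongly stable matching of maximum weight. The construction takes $O(m)$ time if ties occur on one side only, and also for super-stable matchings. For non-bipartite graphs with capacities we obtain a representation of size $O(m)$ in $m^{1+o(1)}$ time plus one $f$-factor computation.
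\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a bipartite graph with $n$ vertices and $m$ edges, where $V$ consists of a set $A$ of men and a set $B$ of women. Every vertex $v$ divides its edges into nonempty \emph{ties}, numbered $1,\dots,t_v$ from best to worst. The number of the tie containing an edge is its \emph{rank} at $v$. Every vertex also has a capacity $b(v)$. A \emph{matching} is a set $M\subseteq E$ with at most $b(v)$ edges at each vertex $v$, and $v$ is \emph{saturated} if it has exactly $b(v)$. The classical problem is the case $b\equiv1$.

The \emph{cutoff} $c_M(v)$ is the largest rank at $v$ of an edge of $M$ if $v$ is saturated, and $t_v+1$ otherwise. An edge outside $M$ \emph{blocks} $M$ if its rank is at most the cutoff at both endpoints and less than the cutoff at one of them. A matching without blocking edges is \emph{strongly stable}. If the strict inequality is not required for blocking, we get \emph{super-stable} matchings.

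For $b\equiv1$, the existence of a strongly stable matching was decided in $O(n^4)$ time by Irving \cite{Irving}, in $O(m^2)$ time by Manlove \cite{Man99}, and in $O(nm)$ time by Kavitha, Mehlhorn, Michail and Paluch \cite{KMMP}. Kunysz \cite{K19} extended the last bound to capacities. Manlove \cite{Man02} proved that strongly stable matchings form a distributive lattice once those with equal ranks are identified. Answering a question of Gusfield and Irving \cite{GI}, Ghosal, Kunysz and Paluch \cite{GKP} represented this lattice by a poset of rotations, which they construct in $O(nm)$ time. Kunysz then gave an $O(nm)$ representation for non-bipartite graphs \cite{K16}, and an $O(nm\log(Wn))$ algorithm for the maximum weight problem with weights at most $W$ \cite{K18}. Hu and Garg \cite{HG} represented the super-stable matchings in $O(nm)$ time. These representations are for unit capacities, and we know of no faster published constructions. Without ties, linear time suffices \cite{Gus,GI}.

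In this paper we close this gap up to a factor $m^{o(1)}$. Our main result, Theorem~\ref{main}, is a deterministic $m^{1+o(1)}$ construction of the rotation poset for arbitrary capacities. The output has size $O(m)$ and describes both the lattice and the individual matchings in each of its classes. It yields all stable pairs, a maximum weight solution and an enumeration algorithm (Corollary~\ref{apps}). For ties on one side, and for super-stability, the construction takes optimal $O(m)$ time. Theorem~\ref{general} extends the representation to non-bipartite graphs with capacities. We do not remove the factor $m^{o(1)}$ in general. Doing so would give a linear algorithm for bipartite perfect matching: if $b\equiv1$ and every list is a single tie, the strongly stable matchings are exactly the perfect ones.

As in \cite{GKP}, we obtain the rotations from a maximal sequence of matchings. Such a sequence may have $\Omega(m)$ members, so even a linear algorithm for finding one matching cannot be run once per member. We recast stability as a problem of distributing edges among their endpoints. Unfinished rotations then work on disjoint sets of edges, and they can be suspended, resumed and merged without recomputation. The whole sequence costs $O(m)$ operations on one data structure.

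Several ingredients come from earlier work. Cutoffs are a standard description of stable matchings, see for example \cite{AL}. Rejecting a minimal Hall violator is Irving's idea \cite{Irving}. Our stack follows Gusfield's search for rotations \cite{Gus} and path-based strong component algorithms \cite{Gab00}, and our two types of precedence arcs are modelled on \cite{Gus,GI}. Tight sets are handled as in pebble games \cite{LS}. To detect them we use the min-ratio cut structure of van den Brand et al.\ \cite{B24}. Our potential function and its descent analysis adapt those of Li \cite{Li} and Li and Wice \cite{LW}. Cui et al.\ \cite{CLMW} use a related scheme for decremental shortest paths.

\section{Preliminaries}

We use two known algorithms. For a vertex set $S$, let $\delta S$ be the set of edges with exactly one endpoint in $S$. The value of a numerical function on a set is the sum of its values on the elements.

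\begin{theorem}[\cite{B23}]\label{flow}
Maximum flows and minimum cost flows with polynomially bounded integer data can be computed deterministically in $m^{1+o(1)}$ time.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.4]{B24}}, as restated in \cite{LW,CLMW}]\label{cut}
Consider a connected undirected multigraph of size $O(m)$ with edge capacities $\mu$ between $m^{-O(1)}$ and $m^{O(1)}$, a polynomially bounded vertex vector $\gamma$ with sum zero, vertex potentials $Y$, and a parameter $0<\varepsilon<1$. There is a deterministic data structure, initialised in $m^{1+o(1)}$ time, that maintains an implicit vertex set $J$ and numbers $\Gamma\le0<\Upsilon$ such that
\[
\gamma(J)=\Gamma,\qquad \mu(\delta J)\le\Upsilon,\qquad
\frac{\Gamma}{\Upsilon}\le\frac1\xi\,\min_{\delta S\ne\emptyset}\frac{\gamma(S)}{\mu(\delta S)},
\]
where $\xi=m^{o(1)}$. In amortised $m^{o(1)}$ time it can insert or delete an edge, transfer an amount between two entries of $\gamma$, return a value $Y_v$, or \emph{toggle}, that is, add a given $\eta\in(0,1/\Upsilon]$ to $Y$ on $J$.

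A toggle reports a set of edges that includes every $e=uv$ for which $\mu_e(Y_u-Y_v)$ has changed by at least $\varepsilon$ since $e$ was inserted or last reported. Over $t$ toggles there are at most $m^{o(1)}t/\varepsilon$ reports, each costing amortised $m^{o(1)}$ time.
\end{theorem}

We may assume that $1\le b(v)\le\deg(v)$ for all $v$. Following Kamiyama \cite{Kam}, we treat both notions of stability together. Some edges are designated \emph{super edges}, and for them the strict inequality is not required for blocking. From now on, \emph{stable} means that no edge blocks in this sense. Strong stability is the case without super edges.

A \emph{position vector} $x$ gives each man $a$ a value in $\{1,\dots,t_a+1\}$ and each woman $w$ a value in $\{-t_w-1,\dots,-1\}$. We call $|x(v)|$ the cutoff of $v$ in $x$. To \emph{advance} $v$ is to increase $x(v)$, so that a man accepts more ties and a woman fewer. Vectors are compared coordinatewise, and $\wedge$ and $\vee$ denote the coordinatewise minimum and maximum.

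Let $x_M$ be the position vector with cutoffs $c_M$. Stable matchings $M$ and $N$ are in the same \emph{class} if $x_M=x_N$. We identify the set of classes with $\cX=\{x_M: M\text{ stable}\}$. For strong stability with $b\equiv1$, these are the classes of \cite{Man02,GKP}, and $x_M\le x_N$ means that $M$ dominates $N$.

\begin{definition}
An edge is \emph{allowed} by $x$ if its rank is at most the cutoff at both endpoints. An allowed edge is \emph{optional} if it is not a super edge and its rank equals the cutoff at both endpoints. All other allowed edges are \emph{forced}. The vector $x$ \emph{supports} a matching $M$ if $c_M\le|x|$ and $M$ contains all edges forced by $x$.
\end{definition}

The condition $c_M\le|x|$ says that $M$ consists of allowed edges and saturates every $v$ with $|x(v)|\le t_v$. Lowering cutoffs can only shrink the set of forced edges, so the definitions give the following.

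\begin{fact}\label{lower}
A matching $M$ is stable if and only if $x_M$ supports it. If $x$ supports $M$, then so does every position vector $y$ with $c_M\le|y|\le|x|$, and in particular $M$ is stable.
\end{fact}

Let $\cL\supseteq\cX$ be the set of position vectors that support some matching.

\section{Construction of the auxiliary graph $G^+$}

We encode a matching by letting one endpoint \emph{hold} each edge. The woman holds it if it is in the matching, and the man holds it otherwise. To account for unused capacity, we form $G^+=(V^+,E^+)$ as follows.
\begin{itemize}
\item Add a vertex $o$, whose position is always $1$.
\item Join each $v\in V$ to $o$ by $b(v)$ parallel \emph{dummy} edges. They have rank $t_v+1$ at $v$ and rank $1$ at $o$, and they are not super edges. On each of them, $o$ plays the role of the side opposite to $v$.
\item Define \emph{quotas} $q(a)=\deg_G(a)$ for men, $q(w)=b(w)$ for women, and $q(o)=b(A)$.
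\end{itemize}
Thus $q(V^+)=|E^+|\le3m$. For an edge $e\in E^+$ with man $a$ and woman $w$, the set of permitted holders is
\[
H_x(e)=\begin{cases}
\{w\}&\text{if $e$ is forced by $x$,}\\
\{a,w\}&\text{if $e$ is optional,}\\
\{a\}&\text{if $e$ is not allowed.}
\end{cases}
\]
An \emph{assignment} for $x$ is a choice of $h(e)\in H_x(e)$ for all $e\in E^+$ in which every vertex $v$ holds exactly $q(v)$ edges. Let $M(h)$ be the set of edges of $E$ held by women.

\begin{lemma}\label{assign}
The vector $x$ supports $M$ if and only if $M=M(h)$ for an assignment $h$ for $x$.
\end{lemma}
\begin{proof}
The conditions on the edges of $E$ say that $M$ contains all forced edges and only allowed ones. To meet their quotas, a woman $w$ must hold $b(w)-\deg_M(w)$ dummy edges and a man $a$ must hold $\deg_M(a)$. If $|x(v)|=t_v+1$, then $v$ may hold any number of its dummy edges, so its quota can be met exactly when $\deg_M(v)\le b(v)$. Otherwise a woman holds none and a man holds all, so the quota is met exactly when $\deg_M(v)=b(v)$. The quota of $o$ is then met because $q(V^+)=|E^+|$.
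\end{proof}

The next lemma says that advancing a vertex pushes edges away from it.

\begin{lemma}\label{mono}
Let $e=uv\in E^+$, and suppose that $x(v)\le y(v)$ and $x(u)\ge y(u)$, with at least one inequality strict. If $u\in H_x(e)$, then $H_y(e)=\{u\}$.
\end{lemma}
\begin{proof}
We must show that $u\in H_x(e)$ and $v\in H_y(e)$ cannot both hold. This statement and the hypothesis are unchanged by exchanging $(x,u)$ with $(y,v)$, so let $v$ be the man. Both cutoffs are then at least as large in $y$ as in $x$, and one is larger. Hence, if $e$ is allowed by $x$, it is forced by $y$.
\end{proof}

\section{Basic structure}

Here we derive the lattice properties that we need. For unit capacities, compare \cite{Man02,Kam}.

\begin{lemma}\label{boundary}
Let $h$ and $g$ be assignments for $x$ and $y$. If $y-x$ has different signs (positive, zero or negative) at the endpoints of $e\in E^+$, then $h(e)=g(e)$.
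\end{lemma}
\begin{proof}
By symmetry, assume that $e\in\delta T$, where $T=\{v:x(v)<y(v)\}$. In both assignments $T$ holds $q(T)$ edges, including all edges inside $T$. So $T$ holds equally many edges of $\delta T$ in both. By Lemma~\ref{mono}, an edge of $\delta T$ held outside $T$ in $h$ is also held outside $T$ in $g$. Therefore $h$ and $g$ agree on $\delta T$.
\end{proof}

\begin{lemma}
The set $\cL$ is closed under $\wedge$ and $\vee$.
\end{lemma}
\begin{proof}
Keep the notation of the previous proof. For $x\wedge y$, use $h$ on the edges meeting $T$ and $g$ on the edges meeting its complement. For $x\vee y$, exchange $h$ and $g$. The two choices agree on $\delta T$, and all quotas are met.

Only the holders on $\delta T$ need checking. Let $e=uv$ with $v\in T$ and $u\notin T$, and let $d$ be either of the two new vectors. Then $x(v)\le d(v)\le y(v)$ and $x(u)\ge d(u)\ge y(u)$. By Lemma~\ref{mono}, $u\in H_x(e)$ implies $u\in H_d(e)$, and $v\in H_y(e)$ implies $v\in H_d(e)$.
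\end{proof}

\begin{lemma}\label{profile}
Let $x$ support $M$, let $y$ support $N$, and let $v\in V$. Then $\deg_M(v)=\deg_N(v)$. If $x(v)\le y(v)$, then $x_M(v)\le x_N(v)$.
\end{lemma}
\begin{proof}
Suppose first that $x(v)=y(v)$. By Lemma~\ref{boundary}, an edge $uv\in M\oplus N$ has $x(u)=y(u)$. It is therefore optional, and its rank at $v$ is $|x(v)|$. If such an edge exists, then $|x(v)|\le t_v$, so both matchings saturate $v$. Hence $M$ and $N$ have equally many edges in each tie of $v$, and the degrees and cutoffs of $v$ agree.

If $x(v)\ne y(v)$, then the dummy edges at $v$ have the same holders by Lemma~\ref{boundary}, so the degrees again agree.

For the last claim, consider the intervals $[c_M(v),|x(v)|]$ and $[c_N(v),|y(v)|]$. If they intersect, Fact~\ref{lower} lets us lower the cutoffs of $v$ in $x$ and $y$ to a common value, and the first paragraph gives $x_M(v)=x_N(v)$. If they are disjoint, their left ends are ordered in the same way as their right ends.
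\end{proof}

We may therefore define $\kappa:\cL\to\cX$ by $\kappa(x)=x_M$, where $M$ is any matching supported by $x$. The value $\kappa(x)(v)$ is a nondecreasing function of $x(v)$ alone, so $\kappa$ preserves $\wedge$ and $\vee$. It fixes every element of $\cX$, and hence $\cX$ is a sublattice of $\cL$.

\begin{lemma}\label{steps}
Let $x<y$ be consecutive elements of $\cL$, and let $R$ be the set of vertices where they differ. No element of $\cX$ lies strictly between $\kappa(x)$ and $\kappa(y)$. If $|R|\ge2$, then $\kappa(x)$ and $\kappa(y)$ differ exactly on $R$.
\end{lemma}
\begin{proof}
Let $d\in\cX$ satisfy $\kappa(x)\le d\le\kappa(y)$. The vector $(d\vee x)\wedge y$ equals $x$ or $y$, and its image under $\kappa$ is $d$. This proves the first claim.

Clearly $\kappa(x)$ and $\kappa(y)$ agree outside $R$. Suppose that they agree at some $v\in R$. Take whichever of $x,y$ has the larger cutoff at $v$, and lower this cutoff to its value in the other vector. By Fact~\ref{lower} the result is in $\cL$. If $|R|\ge2$, it lies strictly between $x$ and $y$, a contradiction.
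\end{proof}

\section{A Maximal Sequence of Stable Matchings}

The algorithm computes a maximal chain of $\cL$. It uses a data structure that we call the \emph{store}. The store contains some edges of $G^+$, each with a nonempty set $C(e)$ of its endpoints, called \emph{candidates}. A stored edge with two candidates is \emph{shared}, and an edge that is not stored is \emph{pending}. For $S\subseteq V^+$ put
\[
\sigma(S)=q(S)-|\{e\text{ stored}:C(e)\subseteq S\}|.
\]
We keep $\sigma\ge0$. By Hall's theorem, this means that the stored edges can be given to candidates without exceeding any quota. Call $S$ \emph{tight} if $\sigma(S)=0$. Since $\sigma$ is submodular, tight sets are closed under union and intersection. The store has three operations.
\begin{itemize}
\item \textsc{Insert}$(e,C)$ stores $e$ with candidate set $C$ if no tight set contains $C$. Otherwise it fails and returns the smallest tight set containing $C$.
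\item \textsc{Fix}$(S)$, for a tight set $S$, removes one candidate from every shared edge meeting $S$, keeping $\sigma\ge0$. A shared edge in $\delta S$ necessarily keeps its endpoint outside $S$.
\item \textsc{Delete}$(e)$ removes $e$. It is permitted if $C(e)=\{v\}$ and $v$ has no shared edge.
\end{itemize}

Phase I raises a tentative position vector $p$ to the least element of $\cL$. Phase II also keeps a vector $x\in\cL$ with an assignment $h$, and we say that $h(e)$ \emph{owns} $e$. In this phase every vertex is \emph{idle}, \emph{frozen}, or in one of the disjoint \emph{groups} $Q_1,\dots,Q_t$ on a stack, with $Q_t$ on top. For a group $Q$, let $p^Q$ be the vector equal to $p$ on $Q$ and to $x$ elsewhere. The top group $Q$ tries to redistribute the $q(Q)$ edges it owns among its own vertices, as permitted by $p^Q$.

\medskip\noindent\emph{Subroutines.}
\begin{itemize}
\item \textsc{Advance}$(S)$. Call \textsc{Fix}$(S)$. If $p(v)$ has its largest possible value for some $v\in S$, \emph{abort}. Otherwise increase $p$ by one on $S$. Then, for each $v\in S$, delete every stored edge $e$ with $C(e)=\{v\}$ whose rank at $v$ is the old or the new cutoff of $v$.
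\item \textsc{Place}$(e,C)$. Call \textsc{Insert}$(e,C)$. If it fails and returns $S$, call \textsc{Advance}$(S)$.
\item \textsc{Open}$(v)$. Push the group $\{v\}$ and call \textsc{Advance}$(\{v\})$.
\end{itemize}
In Phase I, aborting means reporting that there is no stable matching. In Phase II, it means freezing all vertices on the stack, emptying the stack and starting the next iteration.

\medskip\noindent\emph{Algorithm, Phase I.} Start with the empty store and the least position vector $p$. While some edge $e$ is pending, call \textsc{Place}$(e,H_p(e))$. Then call \textsc{Fix}$(V^+)$, let $h(e)$ be the only candidate of each edge $e$, set $x\leftarrow p$, and make all vertices idle.

\medskip\noindent\emph{Algorithm, Phase II.} Until all vertices are frozen, perform the first applicable step below, where $Q$ denotes the top group.
\begin{enumerate}
\item If the stack is empty, call \textsc{Open}$(v)$ for an idle vertex $v$.
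\item If $Q$ owns no pending edge, \emph{commit} $Q$. That is, call \textsc{Fix}$(Q)$, change $h(e)$ to the only candidate of $e$ for all edges owned by $Q$, set $x\leftarrow p^Q$, pop $Q$ and make its vertices idle.
\item Otherwise take a pending edge $e$ owned by $Q$, and let $C=H_{p^Q}(e)\cap Q$.
\begin{enumerate}
\item If $C\ne\emptyset$, call \textsc{Place}$(e,C)$.
\item If $C=\emptyset$, let $u$ be the endpoint of $e$ outside $Q$. If $u$ is frozen, abort. If $u$ is idle, call \textsc{Open}$(u)$. If $u\in Q_i$, merge $Q_i,\dots,Q_t$ into one group.
\end{enumerate}
\end{enumerate}

\subsection{Correctness of Algorithm}

Between iterations of Phase II we have $p(v)>x(v)$ on the stack and $p(v)=x(v)$ at idle vertices. In Phase I we regard $Q=V^+$ as a single group that owns all edges, with $p^Q=p$.

\begin{property}\label{store}
Every stored edge $e$ owned by a group $Q$ has $C(e)=H_{p^Q}(e)\cap Q$. Every edge owned by an idle vertex $v$ is stored with $C(e)=\{v\}$. A stored edge owned by a frozen vertex has only frozen candidates.
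\end{property}

\begin{lemma}\label{inv1}
Property~\ref{store} holds between iterations, all calls to the store are legal, and throughout Phase II $h$ is an assignment for $x$.
\end{lemma}
\begin{proof}
We use induction on the iterations. An idle vertex forms a tight set, and so does a group without pending edges. Thus all calls to \textsc{Fix} are legal. Deletions are legal because they follow \textsc{Fix}. Freezing clearly preserves the property.

\emph{Advancing a subset $S$ of $Q$.} The vectors $p^{Q'}$ of other groups do not change. Consider a stored edge owned by $Q$ and meeting $S$, with its only candidate $v$ after \textsc{Fix}$(S)$. If $v\notin S$, then $v$ becomes its only permitted holder by Lemma~\ref{mono}. Suppose that $v\in S$ and the edge is not deleted. Its rank at $v$ is neither the old nor the new cutoff. So it was not shared, and advancing $v$ does not change its permitted holders. If the other endpoint advances as well, Lemma~\ref{mono} leaves $v$ as the only permitted holder.

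\emph{Merging.} Let $e=uv$ be stored and owned by $v\in Q_j$, with $u\notin Q_j$. Then $C(e)=\{v\}$ and $v\in H_{p^{Q_j}}(e)$. If the groups of $u$ and $v$ are merged, the relevant position of $u$ increases from $x(u)$ to $p(u)$. By Lemma~\ref{mono}, $v$ is then the only permitted holder, so $C(e)$ is still correct. Edges inside one of the old groups are unaffected.

\emph{Committing $Q$.} Its $q(Q)$ edges receive permitted holders in $Q$ without exceeding any quota, so all quotas are met exactly. Any other edge meeting $Q$ is owned by its endpoint outside $Q$, which remains a permitted holder by Lemma~\ref{mono}. Hence the new $h$ is an assignment for the new $x$. Every other group $Q'$ owns the same edges as before. Its vector $p^{Q'}$ increases only outside $Q'$, so its candidate sets remain correct by Lemma~\ref{mono}, as in a merge. The end of Phase I is the case $Q=V^+$.
\end{proof}

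In Phase II, we say that $y$ \emph{moves} $v$ if $y\in\cL$, $y\ge x$ and $y(v)>x(v)$.

\begin{lemma}\label{critical}
Suppose that an insertion for the group $Q$ fails and returns $S$. Then $S\subseteq Q$, and every $y\in\cL$ with $y\ge p^Q$ satisfies $y(v)>p(v)$ for all $v\in S$.
\end{lemma}
\begin{proof}
By Property~\ref{store}, each candidate set lies inside $Q$ or outside it. Hence $\sigma(S)=\sigma(S\cap Q)+\sigma(S\setminus Q)$. So $S\cap Q$ is tight, and minimality gives $S\subseteq Q$.

Count the rejected edge $e$, with its candidate set $C$, as stored, and let $\sigma'$ be the resulting function. Then $\sigma'(S)=-1$. Let $g$ be an assignment for $y$, and put
\[
S_0=\{v\in S:y(v)=p(v)\},\qquad S_1=S\setminus S_0.
\]
Consider a stored edge $f=uv$ with $C(f)\subseteq S$ and $v\in C(f)\cap S_0$. We claim that $g(f)\in S_0$. There are three cases.
\begin{itemize}
\item If $y(u)>p^Q(u)$, then $g(f)=v$ by Lemma~\ref{mono}.
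\item If $y(u)=p^Q(u)$ and $u\in Q$, then $H_y(f)=C(f)\subseteq S_0$.
\item If $y(u)=p^Q(u)$ and $u\notin Q$, then we are in Phase II, and $y$ moves $v$ but not $u$. Since $Q$ owns $f$, Lemma~\ref{boundary} gives $g(f)=h(f)=v$.
\end{itemize}
There are thus at most $q(S_0)$ such edges, which gives $\sigma'(S_1)\le\sigma'(S)=-1$. Since $\sigma\ge0$, the set $S_1$ is tight and contains $C$. By minimality, $S_1=S$.
\end{proof}

By Lemma~\ref{critical}, Phase I keeps $p\le y$ for all $y\in\cL$. It therefore finds the least element of $\cL$ or correctly reports that $\cL$ is empty. For Phase II we need one more invariant.

\begin{property}\label{moves}
No vector moves a frozen vertex. If $y$ moves a vertex of $Q_i$, then $y\ge p$ on $Q_i\cup\dots\cup Q_t$.
\end{property}

\begin{lemma}\label{inv2}
Property~\ref{moves} holds between iterations of Phase II.
\end{lemma}
\begin{proof}
Step 1 preserves it because positions are integers. Step 2 preserves it because $x$ increases, and does so only on the popped group.

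In Step 3, let $y$ move some vertex on the stack. Then $y\ge p^Q$ for the top group $Q$. In Step 3(a), Lemma~\ref{critical} justifies advancing $S$.

In Step 3(b), write $e=uv$ with $h(e)=v\in Q$, so that $H_{p^Q}(e)=\{u\}$. If $y(u)=x(u)$, then $H_y(e)=\{u\}$ by Lemma~\ref{mono}, whereas Lemma~\ref{boundary} gives $v\in H_y(e)$. So $y$ moves $u$. This justifies opening $u$ if it is idle. If $u\in Q_i$, it gives $y\ge p$ on $Q_i\cup\dots\cup Q_t$, which justifies the merge.

We abort only when these conclusions are impossible, because a vertex is frozen or is at its last position. In that case no vector moves any vertex on the stack.
\end{proof}

When $Q$ is committed, every $y\in\cL$ with $x<y\le p^Q$ moves a vertex of $Q$, so $y=p^Q$ by Property~\ref{moves}. When all vertices are frozen, $x$ is the greatest element of $\cL$. Termination is proved below. We conclude:

\begin{lemma}\label{chain}
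The successive values of $x$ form a maximal chain of $\cL$. Committing $Q$ changes $x$ exactly on $Q$, and changes $h$ only on edges inside $Q$.
\end{lemma}

\subsection{Running Time of Algorithm}

\begin{lemma}\label{count}
Algorithm makes $O(m)$ calls to the store, the sets passed to \textsc{Fix} have total size $O(m)$, and all other work takes $O(m)$ time.
\end{lemma}
\begin{proof}
The vector $p$ never decreases, so there are at most $\sum_vt_v\le2m$ advances of single vertices. An edge is deleted only when an endpoint enters or leaves the tie containing it, hence at most four times. So there are $O(m)$ deletions and successful insertions, and each tie is scanned at most twice.

Every vertex passed to \textsc{Advance} is advanced or frozen, unless the algorithm stops. Every vertex of a committed group has advanced since it was last idle. This bounds the sets passed to \textsc{Fix}, the failed insertions and the openings. Each remaining iteration decreases the number of groups.

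Keep the vertices of the stack in an array, in which the groups are intervals. Membership in the top group is then tested in constant time, and a merge removes interval boundaries from the top. Each group keeps a list of its pending edges and a list of the edges it has deleted, and merges concatenate these lists. A commit need only update $h$ on the second list.
\end{proof}

It remains to implement the store. Suppose that the stored edges are given to candidates within the quotas, and call $v$ \emph{full} if it holds $q(v)$ edges. Direct each shared edge away from its holder. A set is tight exactly when its vertices are full and no directed edge leaves it. So when an insertion fails, the set to return is the set reachable from $C$. Every shared edge scanned in this search stops being shared in the call to \textsc{Fix} that follows. These searches and all calls to \textsc{Fix} therefore take $O(m)$ time in total, provided that we know the holders within tight sets.

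Call an instance \emph{one-sided} if, on one of the two sides, every tie contains at most one edge that is not a super edge. This includes strict preferences on one side, and it includes super-stability.

\begin{lemma}\label{stars}
For one-sided instances, the store can be implemented in $O(m)$ total time.
\end{lemma}
\begin{proof}
The shared edges at a vertex all lie in one of its ties. Hence they form vertex-disjoint stars, possibly with parallel edges. One star consists of the shared dummy edges and has centre $o$. The others have their leaves on the restricted side.

We keep explicit holders, such that a centre holds a shared edge only if the leaf of that edge is full. A new edge goes to a candidate that is not full, preferably the leaf. If its only candidate is a full leaf that holds a shared edge, and the centre is not full, we first pass that shared edge to the centre. In all other cases every vertex reachable from $C$ is full, so the insertion fails. This takes constant time. Deletions preserve the invariant, because they occur only at vertices without shared edges.
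\end{proof}

In general, we keep explicit holders only within tight sets. The next lemma detects new tight sets.

\begin{lemma}\label{detect}
Let $F$ be an initially empty loopless multigraph with vertex set $U$ and integer labels $k(v)$. Put $\tau(S)=k(S)-|F(S)|$, where $F(S)$ is the set of edges inside $S$. Suppose that $O(m)$ updates of the following types arrive online, each preserving $\tau\ge0$:
\begin{enumerate}
\item add an isolated vertex with label $O(m)$, or remove an isolated vertex;
\item add an edge, or decrease a label by one.
\end{enumerate}
To \emph{extract} a nonempty set $X$ with $\tau(X)=0$ is to remove it and decrease each remaining label $k(u)$ by the number of edges between $u$ and $X$. In deterministic $m^{1+o(1)}$ total time we can, after every update, extract sets until $\tau(S)\ge1$ for all nonempty $S\subseteq U$.
\end{lemma}
\begin{proof}
Extraction replaces $\tau(S)$ by $\tau(S\cup X)$, so it preserves $\tau\ge0$. Let $N=\Theta(m)$ be a power of two, at least $32$, that bounds the number of updates and all labels.

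\emph{The potential.} We keep a number $\pi_v$ for each $v\in U$, equal to zero when $v$ is added. Write $s^+=\max(s,0)$ and $s^-=\max(-s,0)$, and put
\[
L=\sum_{v\in U}\bigl(k(v)\pi_v+N^2\pi_v^-\bigr)-\sum_{uv\in F}\min(\pi_u,\pi_v).
\]
Let $U_\theta=\{v\in U:\pi_v>\theta\}$. Separating positive and negative parts gives
\begin{equation}\label{levels}
L=\int_0^\infty\tau(U_\theta)\,d\theta+\sum_{v\in U}(N^2-k(v))\pi_v^-+\sum_{uv\in F}\max(\pi_u^-,\pi_v^-).
\end{equation}
All terms here are nonnegative, so updates of type 1 do not increase $L$. Extracting $X$ does not increase $L$ either. Indeed, submodularity gives $\tau(U_\theta\cup X)\le\tau(U_\theta)$. Moreover, an edge from $u\notin X$ to $X$ adds $\pi_u^-$ to the first sum in \eqref{levels} and removes at least as much from the second.

Add a root $r$ with $\pi_r=0$, and define directed \emph{links}. Each edge of $F$, oriented arbitrarily, is a link $\ell$ of weight $\lambda_\ell=1$. Each $v\in U$ also has a link from $r$ to $v$ of weight $\lambda_\ell=N^2$. At most $N$ links are ever created. For a link $\ell$ from $u$ to $v$, put $s_\ell=\lambda_\ell(\pi_u-\pi_v)$. Let $d_v$ be $k(v)$ minus the number of links leaving $v$. Our potential is
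\[
\Phi=L-\frac12\sum_\ell\ln(1+|s_\ell|)=\sum_{v\in U}d_v\pi_v+\sum_\ell\varphi(s_\ell),
\qquad \varphi(s)=s^+-\tfrac12\ln(1+|s|).
\]
Direct differentiation gives
\begin{equation}\label{deriv}
\min\{\varphi'(s),1-\varphi'(s)\}=\frac1{2(1+|s|)},\qquad
\varphi''(s)=\frac1{2(1+|s|)^2}.
\end{equation}

\emph{The procedure.} Apply Theorem~\ref{cut} to the graph of links. Round $\xi\ge1$ up to a power of two and put $\varepsilon=1/(64\xi)$. We represent $\pi_v$ as $Y_v-Y_r$ plus an offset chosen when $v$ is added. Vertices are allocated in advance. Those not in use have $\gamma=0$ and are attached to $r$ by edges of capacity one, whose reports we ignore.

To \emph{refresh} a link $\ell$, record $\bar s_\ell=s_\ell$ and replace its edge in the structure by a new one. The new capacity is the power of two satisfying
\[
\frac{\lambda_\ell}{1+|\bar s_\ell|}\le\mu_\ell<\frac{2\lambda_\ell}{1+|\bar s_\ell|}.
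\]
Let $f_\ell$ be $\lambda_\ell\varphi'(\bar s_\ell)$ rounded to a multiple of $\varepsilon\mu_\ell$. We maintain
\[
\gamma=\sum_{v\in U}d_v(\mathbf1_v-\mathbf1_r)+\sum_{\ell=(u,v)}f_\ell(\mathbf1_u-\mathbf1_v).
\]
A link is refreshed whenever it is created or reported. Thus, before every toggle,
\begin{equation}\label{drift}
|s_\ell-\bar s_\ell|\le\varepsilon\lambda_\ell/\mu_\ell\le\varepsilon(1+|\bar s_\ell|).
\end{equation}

After each update we repeat the following while $\Gamma\le-8\varepsilon\Upsilon$. Toggle by the power of two $\eta$ with $\varepsilon/2<\eta\Upsilon\le\varepsilon$, and refresh the reported links. Then, as long as some $v\in U$ has a just refreshed root link and $\pi_v>N^2$, extract a set containing $v$. We explain below how this set is found.

\emph{The stopping rule is correct.} Suppose that $\emptyset\ne S\subseteq U$ and $\tau(S)=0$. Then $d(S)$ is minus the number of links leaving $S$, and all these links have weight one. By \eqref{deriv},
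\begin{align*}
\gamma(S)&\le-\sum_{\ell\text{ leaves }S}(1-\varphi'(\bar s_\ell))
-\sum_{\ell\text{ enters }S}\lambda_\ell\varphi'(\bar s_\ell)+\varepsilon\mu(\delta S)\\
&\le-\bigl(\tfrac14-\varepsilon\bigr)\mu(\delta S)\le-\tfrac18\mu(\delta S).
\end{align*}
Hence $\Gamma/\Upsilon\le-1/(8\xi)=-8\varepsilon$, and the loop continues.

\emph{Each toggle decreases $\Phi$.} A link in $\delta J$ has $\mu_\ell\eta\le\varepsilon$. So by \eqref{drift}, $|s_\ell-\bar s_\ell|\le2\varepsilon(1+|\bar s_\ell|)$ along the whole step. In this range $\varphi''\le2/(1+|\bar s_\ell|)^2$, and therefore
\[
|\lambda_\ell\varphi'(s_\ell)-f_\ell|\le4\varepsilon\mu_\ell+\varepsilon\mu_\ell.
\]
The other links do not change. Integrating along the step, the change in $\Phi$ is at most
\[
\eta(\Gamma+5\varepsilon\Upsilon)\le-3\varepsilon\eta\Upsilon\le-\varepsilon^2.
\]

\emph{Bounds.} We show by induction that at all times
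\begin{equation}\label{bounds}
-1\le\pi_v\le2N^2\quad(v\in U),\qquad L<N^2-N.
\end{equation}
Before a toggle, the value of $\pi_v$ recorded on its root link lies in $[-1,N^2]$. The estimate on $|s_\ell-\bar s_\ell|$ above then gives $|\pi_v|\le2N^2$ after the toggle. So every term $\frac12\ln(1+|s_\ell|)$ is at most $3\ln N$.

An update of type 2 increases $\Phi$ by at most one, since $\pi\ge-1$. Updates of type 1 and extractions increase $\Phi$ by at most $3\ln N$ per removed link. All increases of $\Phi$, which starts at zero, thus sum to at most $N+3N\ln N$. Hence $L\le N+6N\ln N<N^2-N$. Now \eqref{levels} gives $\pi_v^-\le1$, which completes the induction.

Since $L\ge0$, we always have $\Phi\ge-3N\ln N$. So there are $O(N\varepsilon^{-2}\log N)$ toggles.

\emph{Finding the set to extract.} Let $\pi_v>N^2$. By \eqref{levels}, \eqref{bounds} and integrality, some $\theta\in(0,N^2)$ has $\tau(U_\theta)=0$. Let $X^*$ be the component containing $v$ of the subgraph induced by $U_\theta$. Since $\tau$ is nonnegative and additive over components, $\tau(X^*)=0$.

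Start with $X=\{v\}$. While $\tau(X)>0$, add to $X$ an outside neighbour with the largest value of $\pi$. As long as $X\ne X^*$, the added vertex belongs to $X^*$. So the search stops with $\tau(X)=0$, without knowing $\theta$. With a heap it takes $m^{o(1)}$ time per link meeting $X$, and all these links are then removed.

\emph{Total time.} There are $m^{1+o(1)}$ toggles, and hence $m^{1+o(1)}$ reports and other operations of Theorem~\ref{cut}. By \eqref{bounds}, the capacities, their inverses and $\gamma$ are polynomially bounded. At a toggle we have $\min\mu\le\Upsilon\le|\Gamma|/(8\varepsilon)$, so $\eta$ and $1/\eta$ are polynomially bounded too. All numbers that we maintain therefore have $O(\log m)$ bits.
\end{proof}

\begin{lemma}\label{fast}
The store can be implemented in deterministic $m^{1+o(1)}$ total time.
\end{lemma}
\begin{proof}
We maintain the largest tight set $Z$, and explicit holders within the quotas for the edges with $C(e)\subseteq Z$. Every other stored edge must be held in $U=V^+\setminus Z$. Let $F$ consist of the shared edges inside $U$, and put
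\[
k(v)=q(v)-|\{e\text{ stored}:C(e)\setminus Z=\{v\}\}|.
\]
Then $\tau(S)=\sigma(S\cup Z)$ for $S\subseteq U$. A tight set $Z$ is the largest one exactly when $\tau$ is positive on nonempty sets. We run Lemma~\ref{detect} on $F$, beginning with $Z=\emptyset$ and adding all vertices.

An extracted set $X$ joins $Z$. Each edge with $C(e)\setminus Z=\{v\}\subseteq X$ goes to $v$; this needs recording only for shared edges. The edges of $F(X)$ are distributed so that each $v$ receives $k(v)$ of them. This is possible by Hall's theorem, and takes one maximum flow computation of size $O(|X|+|F(X)|)$.

\textsc{Insert}$(e,C)$ fails exactly when $C\subseteq Z$, and we then search as described before Lemma~\ref{stars}. Otherwise it is an update of type 2.

\textsc{Fix}$(S)$ has $S\subseteq Z$. A shared edge meeting $S$ keeps its explicit holder if it lies inside $Z$, and its endpoint in $U$ otherwise. This changes none of $Z$, $F$ and $k$.

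\textsc{Delete}$(e)$ concerns a vertex $v$ without shared edges. We remove $v$ from $Z$, which stays tight, or from $U$, where it is isolated. We then add it to $U$ with its new label. These are updates of type 1.

A vertex leaves $Z$ only in a deletion, when it has no shared edge. So the extracted sets have total size $O(m)$, and each inserted shared edge meets at most two of them. By Theorem~\ref{flow}, all the flow computations together take $m^{1+o(1)}$ time.
\end{proof}

\begin{theorem}\label{sequence}
In deterministic $m^{1+o(1)}$ time, and in $O(m)$ time for one-sided instances, we can report that no stable matching exists or compute stable matchings $M_0,\dots,M_z$ with the following properties.
\begin{enumerate}
\item The vectors $x_i=x_{M_i}$ form a maximal chain $x_0<\dots<x_z$ of $\cX$.
\item If $R_i$ is the set where $x_{i-1}$ and $x_i$ differ, then all edges of $M_{i-1}\oplus M_i$ lie inside $R_i$.
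\end{enumerate}
The matchings and vectors are given by their successive differences, which have total size $O(m)$.
\end{theorem}
\begin{proof}
Run Algorithm, and record $M(h)$ after Phase I and its change at each commit. Discard the commits of single vertices, which do not change $h$. Lemmas~\ref{steps} and~\ref{chain} give both properties, with the remaining committed groups as the sets $R_i$. Lemmas~\ref{count}, \ref{stars} and~\ref{fast} give the bounds.

It remains to compute $x_i$ on $R_i$. The vertices of $R_i$ are saturated, by Lemma~\ref{profile}. The new cutoff of a man is the largest rank of an edge he has just gained. For a woman we keep the number of matched edges in each tie, and scan towards better ties from her old cutoff. This takes $O(m)$ time in total.
\end{proof}

\section{Rotations}

For $1\le i\le z$, \emph{rotation} $i$ removes $M_{i-1}\setminus M_i$ and adds $M_i\setminus M_{i-1}$. Put $R_0=V$.

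Consider an edge $aw\in E$ with rank $r$ at the man $a$ and rank $s$ at the woman $w$. Its \emph{corners} are $(r+1,s)$ and $(r,s+1)$, except that a super edge has the single corner $(r,s)$. The edge is forced by $x$ exactly when $|x(a)|\ge j$ and $|x(w)|\ge k$ for one of its corners $(j,k)$. For each corner define
\[
\alpha=\min\{i\ge0:|x_i(a)|\ge j\},\qquad \beta=\min\{i\ge0:|x_i(w)|<k\},
\]
with $\min\emptyset=\infty$. The digraph $\Pi$ on $\{1,\dots,z\}$ has two types of arcs.
\begin{enumerate}
\item For each vertex $v$, an arc from each rotation $i$ with $v\in R_i$ to the next such rotation.
\item For each corner with $1\le\beta<\alpha\le z$, the arc $\beta\to\alpha$.
\end{enumerate}
It is acyclic and has $O(m)$ arcs. We build it in $O(m)$ time by tabulating when the cutoff of each vertex passes each rank.

A set $D$ of rotations is \emph{closed} if no arc enters it from outside. For closed $D$ put $D^0=D\cup\{0\}$, and let $i(v)$ be the largest $i\in D^0$ with $v\in R_i$. Define $x_D(v)=x_{i(v)}(v)$. Define $M_D$ by adding the differences $M_i-M_{i-1}$, $i\in D$, to $M_0$, all as incidence vectors.

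Only rotations $i$ with $v\in R_i$ change edges at $v$, and $D$ contains an initial segment of these. So the sum telescopes at $v$, and
\begin{equation}\label{local}
\text{$M_D$ and $M_{i(v)}$ have the same edges at $v$.}
\end{equation}
Thus $M_D$ is a matching with position vector $x_D$. For the same reason, every corner satisfies
\begin{equation}\label{literal}
|x_D(a)|\ge j\iff\alpha\in D^0,\qquad |x_D(w)|\ge k\iff\beta\notin D^0.
\end{equation}
These observations use only closure under arcs of type 1.

\begin{lemma}\label{suff}
If $D$ is closed, then $M_D$ is stable.
\end{lemma}
\begin{proof}
Let $e=aw$ be forced by $x_D$. By \eqref{literal}, one of its corners has $\alpha\in D^0$ and $\beta\notin D^0$. As $D$ is closed, $\alpha<\beta$. For $\alpha\le i<\beta$, the edge $e$ is forced by $x_i$ and so belongs to $M_i$. Also $i(w)<\beta$. If $i(w)\ge\alpha$, then $e\in M_D$ by \eqref{local}.

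Otherwise no $R_i$ with $i(w)<i\le\alpha$ contains both $a$ and $w$. Indeed, the arcs of type 1 for $a$ would put such an $i$ in $D$, against the choice of $i(w)$. So $M_{i(w)}$ and $M_\alpha$ agree on $e$, and again $e\in M_D$.
\end{proof}

\begin{lemma}\label{nec}
Every $x\in\cX$ equals $x_D$ for a closed set $D$.
\end{lemma}
\begin{proof}
For each $i$, the vector $(x\vee x_{i-1})\wedge x_i$ belongs to $\cX$, so it equals $x_i$ or $x_{i-1}$. In the first case $x\ge x_i$ on $R_i$, and we put $i$ in $D$. In the second case $x\le x_{i-1}$ on $R_i$. It follows that $D$ is closed under arcs of type 1. Since $x_0\le x\le x_z$, it also follows that $x=x_D$.

Suppose that a corner $(j,k)$ of $e=aw$ gives an arc $\beta\to\alpha$ with $\alpha\in D$ and $\beta\notin D$. Then $x(a)\ge x_\alpha(a)$ and $x(w)\le x_{\beta-1}(w)<x_{\alpha-1}(w)$. Consider the three elements
\[
x\wedge x_\alpha,\qquad x\wedge x_{\alpha-1},\qquad x_{\alpha-1}
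\]
of $\cX$. The first forces $e$. The first and second differ at $a$ but not at $w$. The second and third differ at $w$ but not at $a$. Applying Lemma~\ref{boundary} twice gives $e\in M_{\alpha-1}$.

However, $|x_{\alpha-1}(a)|<j$ and $|x_{\alpha-1}(w)|<k$. Every corner has $j=r$ or $k=s$, so $x_{\alpha-1}$ does not allow $e$. This is a contradiction.
\end{proof}

We next describe the matchings within a class. For $0\le i\le z$, take the edges of $E$ that lie inside $R_i$ and are optional for $x_i$. Direct those of $M_i$ towards the men and the others towards the women. The strongly connected components that contain an edge are the \emph{blocks born at $i$}. An edge is used for at most one $i$, since its man arrives at its tie only once. So the blocks are edge-disjoint, and scanning the new ties of each $R_i$ finds them all in $O(m)$ time.

\begin{lemma}\label{cycle}
Let $N$ be stable, and let $K$ be an $N$-alternating cycle of edges optional for $x_N$. Every $y\in\cX$ agrees with $x_N$ at all vertices of $K$ or at none.
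\end{lemma}
\begin{proof}
Both $N$ and $N\oplus K$ are supported by $x_N$. Suppose that $y$ agrees with $x_N$ at exactly one endpoint of an edge of $K$. By Lemma~\ref{boundary}, both matchings agree on this edge with a matching supported by $y$. This is impossible, as they differ on it.
\end{proof}

Consider a block born at $i$. By Lemma~\ref{cycle} and strong connectivity, the first $R_j$ with $j>i$ that meets the block contains all its vertices. We say that the block \emph{dies at $j$}, with $j=\infty$ if there is no such rotation. The block is \emph{active} in $D$ if $i\in D^0$ and $j\notin D$. Equivalently, $i(v)=i$ for one, and then for each, of its vertices.

\begin{theorem}\label{main}
Given a bipartite instance with arbitrary ties, capacities and super edges, in deterministic $m^{1+o(1)}$ time we can report that it has no stable matching, or construct $M_0$, the rotations, the digraph $\Pi$ and the blocks. They have total size $O(m)$ and satisfy the following.
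\begin{enumerate}
\item The map $D\mapsto x_D$ is an isomorphism from the lattice of closed sets of $\Pi$ onto the lattice of classes of stable matchings.
\item The class $x_D$ consists exactly of the matchings obtained from $M_D$ by replacing its edges in each active block, independently, by any subset of the edges of that block with the same vertex degrees.
\end{enumerate}
For one-sided instances the running time is $O(m)$.
\end{theorem}
\begin{proof}
The bounds follow from Theorem~\ref{sequence} and the constructions above. A rotation $i$ belongs to $D$ exactly when $x_D\ge x_i$ on $R_i$. Hence $D\subseteq D'$ if and only if $x_D\le x_{D'}$. With Lemmas~\ref{suff} and~\ref{nec}, this proves the first claim.

The edges of active blocks are optional for $x_D$. So every replacement gives a matching supported by $x_D$, and its class is $\kappa(x_D)=x_D$.

Conversely, let $N$ be in this class. Then $N\oplus M_D$ consists of optional edges. It splits into edge-disjoint alternating cycles, because the two matchings have the same degrees. Let $K$ be one of these cycles, let $v$ be a vertex of $K$, and put $i=i(v)$. By Lemma~\ref{cycle}, $x_i$ agrees with $x_D$ on all of $K$, and if $i>0$, then $x_{i-1}$ agrees with $x_D$ nowhere on $K$. Hence $i(u)=i$ for every vertex $u$ of $K$. By \eqref{local}, $K$ is $M_i$-alternating, so it lies in a block born at $i$. This block is active in $D$.
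\end{proof}

\begin{corollary}\label{apps}
In deterministic $m^{1+o(1)}$ time we can find all edges that belong to some stable matching and, for polynomially bounded integer weights, a stable matching of maximum weight. After this preprocessing, all stable matchings can be listed in $O(m)$ amortised time each.
\end{corollary}
\begin{proof}
By \eqref{local} and Theorem~\ref{main}, every edge of a stable matching lies in some $M_i$ or in a block. Conversely, an edge of a block born at $i$ lies on an $M_i$-alternating cycle in that block, so it belongs to a stable matching.

For the weighted problem, use a minimum cost flow in each block to find its best replacement and the resulting gain. The edges of $M_D$ in an active block do not depend on $D$, by \eqref{local}. Give rotation $i$ the weight of $M_i$ minus that of $M_{i-1}$, plus the gains of the blocks born at $i$, minus the gains of those dying at $i$. The best weight in the class $x_D$ is then a constant plus the weight of $D$. As in the case without ties \cite{GI}, one minimum cut computation finds the best closed set \cite{Picard}.

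To list the closed sets, process the rotations in order, and branch on each one whose predecessors have all been chosen. Every branch ends in a closed set after $O(m)$ work. Within a class, use binary partition as in \cite{FM}: find an alternating cycle of unfixed optional edges, and fix one of its edges in each of the two ways. Both branches contain a known matching. If there is no such cycle, the current matching is the only one in its branch.
\end{proof}

\section{Non-bipartite graphs}

Cutoffs, stability, classes, and forced and optional edges are defined in the same way for any simple graph $G$. An \emph{$f$-factor} is a spanning subgraph with prescribed degrees. We reduce to the bipartite case, as Kunysz \cite{K16} does for unit capacities.

The graph $\widetilde G$ has a man $v'$ and a woman $v''$ for each vertex $v$, and edges $u'v''$ and $v'u''$ for each edge $uv$. It inherits the ranks, capacities and super edges. A matching $M$ of $G$ is stable exactly when its \emph{lift} $\widetilde M$, consisting of both copies of its edges, is stable in $\widetilde G$. Call a class of $\widetilde G$ \emph{symmetric} if $v'$ and $v''$ have the same cutoff for every $v$.

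\begin{lemma}\label{sym}
If $G$ has a stable matching $M$, then every symmetric class $x$ contains a lift. It can be found in $O(m)$ time from $M$ and any member $N$ of the class.
\end{lemma}
\begin{proof}
The mirror image $N^*$, obtained by exchanging each $v'$ with $v''$, is also in the class $x$. Give each vertex of $\widetilde G$ the sign of $x-x_{\widetilde M}$. Then $v'$ and $v''$ have opposite signs, or both have sign zero. Define $P$ to agree with $N$ on edges with two positive endpoints, with $N^*$ on edges with two negative endpoints, and with $\widetilde M$ elsewhere. Then $P$ is its own mirror image, so it is a lift.

By Lemma~\ref{boundary}, $N$, $N^*$ and $\widetilde M$ agree on all edges whose endpoints have different signs. So the edges of $P$ at a positive, negative or zero vertex are those of $N$, $N^*$ or $\widetilde M$, respectively. Thus $P$ is a matching with $x_P=x$. An edge forced by $x$ lies in $N$ and $N^*$, and if both its endpoints have sign zero, it is also forced by $x_{\widetilde M}$. In every case it lies in $P$, so $P$ is stable.
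\end{proof}

\begin{theorem}\label{general}
For any graph $G$ with ties, capacities and super edges, we can construct in deterministic $m^{1+o(1)}$ time a 2-CNF formula of size $O(m)$ with the following property. If $G$ has a stable matching, then the satisfying assignments correspond bijectively to the classes of $G$.

One further $f$-factor computation in a subgraph of $G$ finds a stable matching or shows that none exists. Once a stable matching is known, any satisfying assignment can be turned into a member of its class in $O(m)$ time.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{main} to $\widetilde G$. If $\widetilde G$ has no stable matching, neither has $G$. Otherwise take a variable for each rotation, and express each arc of $\Pi$ as an implication from its head to its tail. As in \eqref{literal}, the statement that a given vertex has cutoff at least $j$ is a literal or a constant. For every $v$ and every $j\le t_v+1$, require these statements for $v'$ and $v''$ to be equivalent. The resulting $O(m)$ clauses describe exactly the symmetric classes. Lemma~\ref{sym} gives the bijection and the last claim.

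To decide existence, solve the formula in linear time. If it is unsatisfiable, $G$ has no stable matching. Otherwise let $D$ be a solution, and regard the cutoffs of $x_D$ as cutoffs in $G$. We look for a set of allowed edges that contains all forced edges and has degree $\deg_{M_D}(v')$ at each $v$. This is an $f$-factor problem on the optional edges. Any solution is stable, because its lift is supported by $x_D$. If $G$ has a stable matching, a solution exists by Lemmas~\ref{profile} and~\ref{sym}.
\end{proof}

Gabow's algorithm \cite{Gab83} finds the $f$-factor in $O(m\sqrt{b(V)})$ time. For unit capacities the total is therefore a deterministic $O(m\sqrt n)$, compared with $O(nm)$ in \cite{K16}. A recent preprint \cite{OAI} gives a randomised $m^{1+o(1)}$ algorithm for $f$-factors in simple graphs, with success probability at least $2/3$. With that algorithm, all of Theorem~\ref{general} takes randomised $m^{1+o(1)}$ time. None of our other bounds depends on it.

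\end{document}
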